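# HIGH-DIMENSIONAL GRAPHS WITH HUBS AND COVARIANCE SELECTION IN POLYNOMIAL TIME

Claude

*Autonomous unpublished manuscript*

The graph of a Gaussian graphical model is identifiable from logarithmically many observations once its nonzero partial correlations are bounded away from zero. The known estimators that need nothing more than this and sparsity search through all neighborhoods, at a cost of order $p^{d+1}$ or more for $p$ nodes and maximal degree $d$. The polynomial-time guarantees for the Lasso and its successors need further conditions on the covariance matrix. We show that no such condition is necessary if every subgraph has average degree at most $m$. If the nonzero partial correlations are at least $\rho$ in absolute value, the graph is recovered exactly from $O(m\rho^{-2}\log p)$ observations in time $p^{O(m)}$, whatever the maximal degree and the condition number. The result covers all planar graphs, all proper minor-closed classes and preferential attachment networks. For fixed $m$ the sample size is optimal up to a constant. In an arbitrary sparse graph, the same procedure corrects all errors of the Lasso if the affected nodes induce a subgraph of bounded maximal average degree. For algorithms that treat a nodewise selection criterion as a black box, bounded maximal average degree is both necessary and sufficient for polynomial cost.

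**1. Introduction.** Let
$$X=(X_1,\ldots,X_p)\sim\mathcal N(0,\Sigma),\qquad K=\Sigma^{-1},$$
and let $\mathcal G=(\Gamma,E)$ be the graph on $\Gamma=\{1,\ldots,p\}$ that joins $a$ and $b$ when the partial correlation $\pi_{ab}=-K_{ab}/(K_{aa}K_{bb})^{1/2}$ is nonzero. We want to recover $E$ from $n$ independent observations, with $n$ much smaller than $p$. Write $\mathrm{ne}_a$ for the set of neighbors of $a$, $d$ for the maximal degree and $\rho$ for a lower bound on the nonzero $|\pi_{ab}|$.

Meinshausen and Bühlmann [16] showed that one Lasso regression per node solves this problem consistently and in polynomial time. Apart from sparsity and a bound on $\rho$, they assume that conditional variances are comparable to marginal ones, that certain regression coefficients have bounded $l_1$-norm, and that neighborhoods are stable under a small penalty. The graphical Lasso [18] and CLIME [7] rest on related conditions.

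Such conditions are not statistically necessary. Misra, Vuffray and Lokhov [17] proved that $O(d\rho^{-2}\log p)$ observations suffice for every covariance matrix, but their estimator takes time $p^{O(d)}$. This is not polynomial if the degree grows, as it does in [16] and in any network with hubs. Kelner, Koehler, Meka and Moitra [11] asked for natural classes of ill-conditioned models in which exhaustive search can be avoided. They found two, the attractive and the walk-summable models. Both are defined through the values of the entries of $K$. The general question is still listed as open in [19], and there is evidence that models with large cliques are computationally hard [12].

Less is known about what the shape of the graph alone can guarantee. Forests are tractable by the method of Chow and Liu [9]. The procedures in [1, 20] use small separators between nonadjacent nodes. Even planar graphs need not have these, as two hubs with many common neighbors show. We know of no earlier polynomial-time guarantee with $n\ll p$ that covers planar graphs with unbounded degrees and arbitrary weights.

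We show that the exponent of the running time is governed by the *maximal average degree*
$$\operatorname{mad}(\mathcal G)=\max_{\varnothing\ne U\subseteq\Gamma}\ \frac1{|U|}\sum_{a\in U}|\mathrm{ne}_a\cap U|,$$
rather than by $d$. This quantity never exceeds $d$. It is less than $6$ for planar graphs, and it stays bounded in the usual models of scale-free networks. For graphs with $\operatorname{mad}(\mathcal G)\le m$ and $m$ fixed, we obtain a polynomial-time estimator that needs only $O(\rho^{-2}\log p)$ observations. The lower bound $\rho$ is the only assumption on the weights.

The gain comes from solving the $p$ regressions jointly. A node with few neighbors can find them by direct search, and each edge found in this way is also an edge of its other endpoint. That endpoint then has fewer neighbors left to find. The difficulty is that no node can check whether its current neighborhood is correct. Nodes that are still wrong pass on false edges, and true neighbors are not distinguishable from false ones until all of them are present in the regression. We pool the estimates by a rule that transmits all the needed true edges but admits only a bounded number of false edges per unresolved node. A fixed fraction of the unresolved nodes is then resolved in every round.

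Two ingredients have precedents. Tandon and Ravikumar [21] recover the edges of hubs in Ising models from their low-degree neighbors. Removing low-degree nodes in rounds is a standard device for sparse graphs, used in [4] and, for graph reconstruction from reliable messages, in [5]. Here hubs may be adjacent to each other, and reliable messages cannot be told from unreliable ones.

Section 2 treats a single neighborhood. Section 3 contains the procedure, the main theorem and three converse results. Examples follow in Section 4. We do not settle whether a polynomial of fixed degree suffices for all sparse graphs when more observations are allowed.

**2. Neighborhood selection.** The observations form the rows of an $n\times p$ matrix with columns $\mathbf X_a$, where $p\ge2$. An unknown mean can be removed at the cost of one observation. For $S\subseteq\Gamma\setminus\{a\}$, let $P_S$ be the orthogonal projection onto the span of $\{\mathbf X_b;\,b\in S\}$ and put
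$$\operatorname{RSS}_a(S)=\|(I-P_S)\mathbf X_a\|_2^2 .$$

2.1. *The selection criterion.* Fix an error level $0<\alpha\le1/2$ and set
$$L=\log(p/\alpha),\qquad s=\lfloor n/(200L)\rfloor,\qquad \lambda=100L/n .$$
Candidate neighborhoods of $a$ are compared by
$$f_a(S)=\log\operatorname{RSS}_a(S)+\lambda|S|\quad\text{if }|S|\le s,\tag{1}$$
with $f_a(S)=\infty$ if $|S|>s$. This is a version of the extended BIC [8]. The penalty depends only on $n$, $p$ and $\alpha$.

We also need a cheap way to discard superfluous variables. Given $T\subseteq\Gamma\setminus\{a\}$ with $|T|\le s$, sort its elements by decreasing value of
$$\Delta_b=\operatorname{RSS}_a(T\setminus\{b\})-\operatorname{RSS}_a(T),\qquad b\in T.\tag{2}$$
This is the order of the absolute $t$-statistics in the regression of $X_a$ on $X_T$. Let $\mathcal P_a(T)$ consist of the $|T|+1$ initial segments of the sorted list. If $|T|>s$, let $\mathcal P_a(T)$ be the empty collection.

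2.2. *Assumptions.* The matrix $\Sigma$ is nonsingular throughout, but it may be arbitrarily close to singular. There are two further assumptions.

*Size of partial correlations.* Edges that are too weak cannot be detected by any method.

ASSUMPTION 1. For some $0<\rho<1$, every edge $\{a,b\}\in E$ satisfies $|\pi_{ab}|\ge\rho$.

*Sparsity on average.* Individual neighborhoods may be large.

ASSUMPTION 2. For some integer $m\ge1$, $\operatorname{mad}(\mathcal G)\le m$.

Let $\Lambda$ be the largest eigenvalue of the normalized matrix with entries $K_{ab}/(K_{aa}K_{bb})^{1/2}$. Assumption 2 says nothing about the smallest eigenvalue, but it controls the largest. The argument is the one behind Hoffman's bound on the chromatic number [10].

PROPOSITION 1. *Under Assumption 2, $\Lambda\le m+1$. Under Assumption 1, $|\mathrm{ne}_a|\le(\Lambda-1)/\rho^2$ for all $a\in\Gamma$.*

All proofs are in the Appendix.

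2.3. *Recognizing the true neighborhood.* The next result contains all the probability needed for the upper bounds.

PROPOSITION 2. *Let Assumption 1 hold, let $j\ge0$ and suppose that*
$$n\ge4000\,(\Lambda+j)\,\rho^{-2}L .\tag{3}$$
*With probability at least $1-\alpha$, the following statements hold for all $a\in\Gamma$.*

(i) *The set $\mathrm{ne}_a$ is the unique minimizer of $f_a$.*

(ii) *If $\mathrm{ne}_a\subseteq T\subseteq\Gamma\setminus\{a\}$ and $|T\setminus\mathrm{ne}_a|\le j$, then $\mathrm{ne}_a\in\mathcal P_a(T)$.*

The proof groups the competing sets by their distance from the truth, as in the analyses of best subset selection in [22] and, for attractive models, in [11]. Both statements are uniform over sets, so the same observations can be reused as often as we like.

By (i), a node that has met its true neighborhood once will never prefer another set. What remains is the computational problem of making every node meet it, when there are about $p^d$ possibilities.

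**3. Covariance selection.** The procedure depends on two integers $q\ge r\ge1$. The *search depth* $r$ is the number of new neighbors that a node may guess at once. The *quota* $q$ is the number of new edges that it may contribute to a common working graph. Each node $a$ holds a set $S_a\subseteq\Gamma\setminus\{a\}$, which is initially empty unless stated otherwise. A round has two steps.

*Step 1 (pooling).* Start from a graph $H$ on $\Gamma$ without edges, and call all nodes unused. Repeat the following for as long as possible. Choose an unused node $a$ such that at most $q$ elements of $S_a$ are not yet adjacent to $a$ in $H$, join $a$ to these elements, and mark $a$ as used. At the end, let $B_a$ be the set of neighbors of $a$ in $H$, for every $a\in\Gamma$.

*Step 2 (search).* For every $a\in\Gamma$, replace $S_a$ by a minimizer of $f_a$ among $S_a$ itself and the candidates
$$\bigcup_{A\subseteq\Gamma\setminus\{a\},\ |A|\le r}\mathcal P_a(B_a\cup A).\tag{4}$$

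Choices and ties are resolved arbitrarily. The graph $H$ is built afresh in each round, so false edges do not accumulate. After
$$R=\lceil2(r+1)\log p\rceil+1$$
rounds, the estimate is $\hat E=\{\{a,b\}:a\in S_b\text{ and }b\in S_a\}$.

There are at most $p^r$ sets $A$ in (4). Sorting and scoring one of them takes $O(n^3)$ arithmetic operations, and Step 1 takes $O(p^2)$. The total cost is therefore
$$O(r\,p^{r+1}n^3\log p).\tag{5}$$

Below, $C$ denotes a numerical constant. The value $C=72{,}000$ will do; we have not tried to reduce it.

THEOREM 1. *Let Assumptions 1 and 2 hold. If $q=r=2m$ and*
$$n\ge C\,m\,\rho^{-2}\log(p/\alpha),$$
*then $P(\hat E=E)\ge1-\alpha$. The same conclusion holds for $q=r=m$ if $n\ge C\,m^2\rho^{-2}\log(p/\alpha)$.*

The procedure needs an upper bound $m$, but it does not need $\rho$ or $d$. With the second choice, the power of $p$ in (5) is $m+1$, where exhaustive search has $d+1$. For planar graphs it is $7$, however large the hubs are.

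In the asymptotic setting of [16], the theorem reads as follows.

COROLLARY 1. *Let $m$ be fixed and let Assumption 2 hold for all $n$. Suppose that $p=O(n^\gamma)$ and that $|\pi_{ab}|\ge\delta n^{-(1-\xi)/2}$ for all edges, where $\gamma,\delta>0$ and $0<\xi\le1$. Take $q=r=m$ and $\alpha=\exp(-n^\varepsilon)$ with $0<\varepsilon<\xi$. Then $\hat E$ is computed in time polynomial in $n$, and for all large $n$,*
$$P(\hat E=E)\ge1-\exp(-n^\varepsilon).$$

This is immediate, since $\rho^{-2}\log(p/\alpha)=O(n^{1-\xi+\varepsilon})=o(n)$. For these graphs, Assumptions 2, 3, 4 and 6 of [16] can thus all be dropped, including neighborhood stability. The degrees may be of order $n^{1-\xi}$.

*Correcting the Lasso.* If a preliminary estimate is available, only the part of the graph on which it fails has to be sparse on average.

THEOREM 2. *Let Assumption 1 hold, and let $\mathcal G$ be any graph with maximal degree at most $q$. Let $1\le r\le q$ and $n\ge C\,q\,\rho^{-2}\log(p/\alpha)$. With probability at least $1-\alpha$, the procedure returns $\hat E=E$ from every family of starting sets for which the nodes*
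$$W=\{a\in\Gamma:S_a\ne\mathrm{ne}_a\}$$
*induce a subgraph of maximal average degree at most $r/2$.*

The set $W$ need not be known or small, and the starting sets may be computed from the same data. With fixed $r$, the cost (5) is polynomial even when $q$ grows. The sample size is of the order required by exhaustive search in [17]. One can start, for instance, from the Lasso neighborhoods of [16] or from the estimates of [11]. The combined procedure then also handles graphs with large cliques, provided that the preliminary method succeeds on the dense parts.

*Limits to improvement.* For fixed $m$ and $\alpha$, the sample size in Theorem 1 has the right order in both $p$ and $\rho$. The following bound is of a known type [23], and we include its short proof.

PROPOSITION 3. *Let $\rho^2\le1/2$ and $p\ge3$. An estimator that recovers $E$ with probability at least $1/2$ in every model with a single edge of partial correlation $\rho$ must have*
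$$n\ge\rho^{-2}\Big(\tfrac12\log\tbinom p2-\log2\Big).$$

The search argument behind Theorem 1 does not use normality. Call real functions $f_a$ on the subsets of $\Gamma\setminus\{a\}$, $a\in\Gamma$, a *consistent criterion* for $\mathcal G$ if each $f_a$ has $\mathrm{ne}_a$ as its unique minimizer. Consider algorithms, possibly randomized, that can only request values $f_a(S)$. Such an algorithm *solves* a class of graphs if it returns the graph with probability at least $2/3$, for every graph in the class and every consistent criterion.

THEOREM 3. *Let $\mathcal C$ be a class of graphs that is closed under relabeling, taking subgraphs and adding isolated nodes. Let $m,t\ge1$ be fixed integers.*

(a) *If all graphs in $\mathcal C$ have maximal average degree at most $m$, then $\mathcal C$ is solved by a deterministic algorithm with $O(p^{18m+1}\log p)$ requests.*

(b) *If $\mathcal C$ contains a graph of average degree at least $2t$, then any algorithm that solves $\mathcal C$ needs $\Omega(p^{t+1})$ requests in the worst case.*

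*Hence $\mathcal C$ can be solved with polynomially many requests if and only if its maximal average degree is bounded.*

Part (a) applies to any graphical model, for example with the nodewise information criteria for Ising models in [3]. Whenever exhaustive minimization of such a criterion returns the true neighborhoods, polynomially many evaluations return them too.

Part (b) does not rule out algorithms that exploit the Gaussian structure. For these we have evidence from low-degree polynomials. Let $\mathbb Q$ be the law of the data under $K=I$. Let $\mathbb P$ be their law when a set $V$ of $k$ nodes is drawn uniformly and $K=I+\mathbf 1_V\mathbf 1_V^{T}$. The graph under $\mathbb P$ is a clique on $V$, so that $m=k-1$ and $\rho=1/2$.

PROPOSITION 4. *Fix $C_1\ge1$ and put $c=1/(4C_1\log(8C_1^2))$. Let $p\to\infty$ with $k\ge2$, $k^4/p\to0$ and $n\le C_1k\log p$. Then*
$$\sup_g\frac{|E_{\mathbb P}\,g-E_{\mathbb Q}\,g|}{(\operatorname{Var}_{\mathbb Q}g)^{1/2}}\to0,$$
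*where the supremum is over nonconstant polynomials $g$ of the data with degree at most $c\,k\log p$.*

This adapts the calculations for negatively spiked covariance matrices in [2, 6, 12] to our sample size. Polynomials of degree about $t\log p$ are commonly used as a proxy for running time $p^{O(t)}$. On that reading, which is a heuristic and not a proof of hardness, the exponent of $p$ must grow linearly in $m$ at the sample size of Theorem 1.

**4. Examples.** Assumption 2 holds with $m=2$ for forests and with $m=6$ for planar graphs. By Mader's theorem [15], it holds with some fixed $m$ for every minor-closed class other than the class of all graphs. It holds with $m=2t$ for every network grown by attaching each new node to at most $t$ earlier ones, and hence for preferential attachment graphs. Adding $h$ hubs with arbitrary neighborhoods increases the maximal average degree by at most $2h$.

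A small explicit family shows that these graphs carry models outside the reach of the conditions in [11, 16]. Take a hub $0$, nodes $a_i,b_i$ for $1\le i\le k$, and any number of isolated nodes. With $e_a$ denoting the unit vectors and $0<\tau<2/3$, let
$$K=\tau I+e_0e_0^T+\sum_{i=1}^kv_iv_i^T,\qquad v_i=e_{a_i}+e_{b_i}+k^{-1/2}e_0 .$$
The graph consists of $k$ triangles that share the hub. It is planar, has maximal degree $2k$, and satisfies Assumption 1 with $\rho^2=1/(6k)$.

The vector $e_{a_i}-e_{b_i}$ is an eigenvector of $K$ with eigenvalue $\tau$. Thus $\operatorname{Var}(X_{a_i})\ge1/(2\tau)$, while the conditional variance of $X_{a_i}$ given all other variables is below $1$. The nonsingularity assumption of [16] therefore fails as $\tau\to0$.

Walk-summability requires that $K$ stay positive definite when its off-diagonal entries are replaced by minus their absolute values. Evaluate the resulting quadratic form at the vector with entry $k^{1/2}$ at the hub, $1$ at every $a_i$ and $b_i$, and $0$ elsewhere. Its value is $(3\tau-2)k<0$, so the model is neither walk-summable nor attractive.

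Exhaustive search takes time of order $p^{2k+1}$ here. Theorem 1 gives exact recovery in polynomial time from $O(k\log p)$ observations, uniformly in $\tau$. These are theoretical guarantees with large constants, and we have not studied the numerical performance of the procedure.

## APPENDIX: PROOFS

**A.1. Notation and auxiliary lemmas.** Rescaling the variables changes each $f_a$ by an additive constant and leaves the order in (2) unchanged. In the proofs of Propositions 1 and 2 we may therefore assume that $K_{aa}=1$ for all $a$. Then $\Lambda\ge1$ is the largest eigenvalue of $K$, and
$$\mathbf X_a=\sum_{b\in\mathrm{ne}_a}\pi_{ab}\mathbf X_b+\mathbf Z_a,\tag{A.1}$$
where $\mathbf Z_a\sim\mathcal N(0,I_n)$ is independent of $\{\mathbf X_b;\,b\ne a\}$.

LEMMA A.1 ([13], Lemma 1). *For $x>0$ and $k\ge1$,*
$$P(\chi_k^2\ge k+2\sqrt{kx}+2x)\le e^{-x},\qquad P(\chi^2_k\le k-2\sqrt{kx})\le e^{-x}.$$

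The other two lemmas are deterministic. Call $F\subseteq\Gamma$ *$q$-ordered* if its elements can be listed as $a_1,a_2,\ldots$ in such a way that
$$|\mathrm{ne}_{a_i}\setminus\{a_1,\ldots,a_{i-1}\}|\le q\qquad\text{for all }i.$$
The empty set is $q$-ordered. If all degrees are at most $q$, every set is $q$-ordered. The notion is close to that of a degeneracy ordering [14].

LEMMA A.2. *Let $F$ be $q$-ordered and suppose that $S_a=\mathrm{ne}_a$ for all $a\in F$. Whatever the sets $S_a$ for $a\notin F$, the graph $H$ of Step 1 contains every edge of $E$ with an endpoint in $F$. It contains at most $q\,|\Gamma\setminus F|$ edges that are not in $E$.*

PROOF. Once a node $a\in F$ has been used, $H$ contains all edges of $E$ at $a$. Suppose that some node of $F$ is still unused when Step 1 ends, and let $a_i$ be the first such node in the list. Then $a_1,\ldots,a_{i-1}$ have been used, so each of them that belongs to $\mathrm{ne}_{a_i}$ is adjacent to $a_i$ in $H$. At most $q$ elements of $S_{a_i}=\mathrm{ne}_{a_i}$ are thus not adjacent to $a_i$, and Step 1 would not have ended. This proves the first claim.

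Using a node of $F$ adds only edges of $E$. Every other node is used at most once and then adds at most $q$ edges. This proves the second claim. $\square$

LEMMA A.3. *Let $1\le r\le q$, $0\le\mu\le r$ and $\eta=1-\mu/(r+1)$. Run the procedure with any functions $f_a$, and with any rule for producing candidates from $B_a$ in place of (4). Assume that, for all $a\in\Gamma$,*

(a) *$\mathrm{ne}_a$ is the unique minimizer of $f_a$;*

(b) *$\mathrm{ne}_a$ is a candidate whenever $|\mathrm{ne}_a\setminus B_a|\le r$ and $|B_a\setminus\mathrm{ne}_a|\le4q/\eta$.*

*Suppose that the starting sets are correct on a $q$-ordered set $F_0$, and that $\Gamma\setminus F_0$ is empty or induces a subgraph of maximal average degree at most $\mu$. Then $S_a=\mathrm{ne}_a$ for all $a\in\Gamma$ after $R$ rounds.*

PROOF. By (a), a correct set $S_a$ is never replaced. We construct $q$-ordered sets $F_0\subseteq F_1\subseteq\cdots$ such that the sets $S_a$, $a\in F_i$, are correct after round $i$, and
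$$|\Gamma\setminus F_{i+1}|\le(1-\eta/2)\,|\Gamma\setminus F_i| .\tag{A.2}$$
These sets are used only in the analysis and are not known to the procedure.

Given $F_i$, put $U=\Gamma\setminus F_i$ and consider round $i+1$. If $U$ is empty, take $F_{i+1}=F_i$. Otherwise, call $a\in U$ *ready* if
$$|\mathrm{ne}_a\cap U|\le r\qquad\text{and}\qquad|B_a\setminus\mathrm{ne}_a|\le4q/\eta .\tag{A.3}$$

Since $U\subseteq\Gamma\setminus F_0$, we have $\sum_{a\in U}|\mathrm{ne}_a\cap U|\le\mu|U|$. The first condition in (A.3) therefore fails for at most $\mu|U|/(r+1)=(1-\eta)|U|$ nodes. By Lemma A.2, $H$ has at most $q|U|$ false edges, so
$$\sum_{a\in U}|B_a\setminus\mathrm{ne}_a|\le2q|U| .$$
The second condition therefore fails for at most $\eta|U|/2$ nodes. It follows that at least $\eta|U|/2$ nodes are ready.

Let $a$ be ready. By Lemma A.2, $B_a$ contains all neighbors of $a$ in $F_i$. Hence $\mathrm{ne}_a\setminus B_a\subseteq\mathrm{ne}_a\cap U$, and this set has at most $r$ elements. By (b), $\mathrm{ne}_a$ is a candidate, and by (a) it is selected.

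Define $F_{i+1}$ by appending the ready nodes to the list of $F_i$, in any order. Each of them has at most $r\le q$ neighbors outside $F_i$, so $F_{i+1}$ is $q$-ordered. This gives (A.2).

Finally, $\eta\ge1/(r+1)$ and $R>2(r+1)\log p$. Thus $|\Gamma\setminus F_R|\le p\exp(-\eta R/2)<1$. $\square$

PROOF OF PROPOSITION 1. Under Assumption 2, every subgraph has a node of degree at most $m$. Removing such nodes one at a time and coloring them in reverse order splits $\Gamma$ into $m+1$ sets without internal edges. Split $x\in\mathbb R^p$ accordingly as $x=x_1+\cdots+x_{m+1}$. Then $x_i^TKx_i=\|x_i\|_2^2$, and the triangle inequality for the norm defined by $K$ gives
$$(x^TKx)^{1/2}\le\sum_i\|x_i\|_2\le(m+1)^{1/2}\|x\|_2 .$$
Hence $\Lambda\le m+1$.

For the second claim, $\Lambda K-K^2$ is positive semidefinite. Its diagonal entries are nonnegative, so
$$1+\rho^2|\mathrm{ne}_a|\le(K^2)_{aa}\le\Lambda .\qquad\square$$

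PROOF OF PROPOSITION 2. Note that $L>1$. By (3) and Proposition 1,
$$s\ge20(\Lambda+j)\rho^{-2}-1\ge\max\{1,\ |\mathrm{ne}_a|+j\}\qquad\text{for all }a.$$
Fix $a$, write $N=\mathrm{ne}_a$ and $\mathbf Z=\mathbf Z_a$, and drop the index $a$ from $f$ and $\operatorname{RSS}$. For $S\subseteq\Gamma\setminus\{a\}$ with $S\ne N$ and $|S|\le s$, put
$$T=S\cup N,\qquad u=|N\setminus S|,\qquad v=|S\setminus N|,\qquad w=u+v ,$$
so that $1\le w\le2s$. Let $Y=\sum_{b\in N\setminus S}\pi_{ab}X_b$, let $\mathbf Y$ be the vector of its $n$ observations, and let $\sigma_S^2=\operatorname{Var}(Y\mid X_S)$.

We first show that, with probability at least $1-\alpha$, the following bounds hold for all $a$ and all such $S$:
$$\|(P_T-P_N)\mathbf Z\|_2^2\le11wL,\qquad\|(P_T-P_S)\mathbf Z\|_2^2\le11wL,\tag{A.4}$$
$$\|(I-P_S)\mathbf Y\|_2^2\ge n\sigma_S^2/2,\qquad n/2\le\operatorname{RSS}(N)\le2n .\tag{A.5}$$

Conditionally on $\{\mathbf X_b;\,b\ne a\}$, the two norms in (A.4) are $\chi^2$-distributed with $v$ and $u$ degrees of freedom. Apply Lemma A.1 with $x=3wL$. For $k\le w$ we have $k+2\sqrt{kx}+2x\le2k+3x\le11wL$, so each bound fails with probability at most $e^{-3wL}$.

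Conditionally on $\{\mathbf X_b;\,b\in S\}$, the first norm in (A.5) is distributed as $\sigma_S^2\chi^2_{n-|S|}$. Here $|S|\le n/200$ and $x=3wL\le0.03n$, so $n-|S|-2\sqrt{nx}\ge n/2$. This bound also fails with probability at most $e^{-3wL}$. Similarly, $\operatorname{RSS}(N)\sim\chi^2_{n-|N|}$ lies outside $[n/2,2n]$ with probability at most $2e^{-3L}$.

For given $a$ and $w$ there are at most $p^w$ sets $S$. As $p\ge2$ and $\alpha\le1/2$, the total probability of failure is at most
$$3p\sum_{w\ge1}(\alpha^3/p^2)^w+2p(\alpha/p)^3\le3\alpha^3\le\alpha .$$
From now on, assume (A.4) and (A.5).

By (A.1), $(P_T-P_S)\mathbf X_a=(I-P_S)\mathbf Y+(P_T-P_S)\mathbf Z$ and $(P_T-P_N)\mathbf X_a=(P_T-P_N)\mathbf Z$. Using $\|y+z\|_2^2\ge\|y\|_2^2/2-\|z\|_2^2$, we obtain
$$\operatorname{RSS}(S)-\operatorname{RSS}(T)\ge n\sigma_S^2/4-11wL,\qquad\operatorname{RSS}(N)-\operatorname{RSS}(T)\le11wL .\tag{A.6}$$

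*Part* (i). The variable $Y-E(Y\mid X_S)$ is a linear form in $X$ with coefficient $\pi_{ab}$ at each $b\in N\setminus S$. The smallest eigenvalue of $\Sigma$ is $1/\Lambda$, so $\sigma_S^2\ge u\rho^2/\Lambda$. From (A.5) and (A.6),
$$\frac{\operatorname{RSS}(S)}{\operatorname{RSS}(N)}\ge1+x_1-x_2\ge(1+x_1)(1-x_2),\qquad x_1=\frac{u\rho^2}{8\Lambda},\quad x_2=\frac{44wL}{n}.$$
Proposition 1 gives $x_1\le1/8$, and $w\le2s$ gives $x_2\le0.44$. The logarithm of the ratio is therefore at least $x_1/2-2x_2$. Since $|S|-|N|=v-u$,
$$f(S)-f(N)\ge u\Big(\frac{\rho^2}{16\Lambda}-\frac{188L}{n}\Big)+\frac{12vL}{n}.$$
By (3), the bracket is positive. As $u+v\ge1$, part (i) follows.

*Part* (ii). Let $T\supseteq N$ with $v=|T\setminus N|\le j$, so that $|T|\le s$. If $b\in T\setminus N$, the second bound in (A.6), applied with $S=T$, gives
$$\Delta_b\le\operatorname{RSS}(N)-\operatorname{RSS}(T)\le11jL .$$
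If $b\in N$, apply the first bound with $S=T\setminus\{b\}$. Then $w=v+1$ and
$$\sigma_S^2=\pi_{ab}^2\operatorname{Var}(X_b\mid X_S)\ge\rho^2\operatorname{Var}(X_b\mid X_{\Gamma\setminus\{b\}})=\rho^2 .$$
By (3), $\Delta_b\ge n\rho^2/4-11(j+1)L>11jL$. Every element of $N$ thus precedes every element of $T\setminus N$ in the sorted list, and $N\in\mathcal P_a(T)$. $\square$

PROOF OF THEOREM 1. We apply Lemma A.3 with $F_0=\varnothing$ and $\mu=m$, on the event of Proposition 2 with $j=4q/\eta$.

Condition (a) of the lemma is part (i) of the proposition. To check (b), suppose that $|\mathrm{ne}_a\setminus B_a|\le r$ and $|B_a\setminus\mathrm{ne}_a|\le j$. Then $A=\mathrm{ne}_a\setminus B_a$ is admissible in (4), and $T=B_a\cup A$ contains $\mathrm{ne}_a$ and at most $j$ other nodes. By part (ii), $\mathrm{ne}_a$ is a candidate.

It remains to verify (3), using $\Lambda\le m+1$. If $q=r=2m$, then $\eta>1/2$, so $j\le16m$ and $\Lambda+j\le18m$. If $q=r=m$, then $\eta=1/(m+1)$, so $j=4m(m+1)$ and $\Lambda+j\le10m^2$. In both cases (3) holds with $C=72{,}000$. $\square$

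PROOF OF THEOREM 2. Take $\mu=r/2$, so that $\eta>1/2$, and take $j=8q\ge4q/\eta$. The maximal average degree of $\mathcal G$ is at most $q$, so Proposition 1 gives $\Lambda+j\le10q$. Hence (3) holds.

The event of Proposition 2 does not depend on the starting sets. On this event, conditions (a) and (b) of Lemma A.3 hold as in the previous proof. For any starting sets as in the theorem, $F_0=\Gamma\setminus W$ is $q$-ordered because all degrees are at most $q$. Lemma A.3 applies and gives the claim. $\square$

PROOF OF PROPOSITION 3. For each pair $\{a,b\}$, let $\Sigma$ be the identity except for $\Sigma_{ab}=\Sigma_{ba}=\rho$. The graph has the single edge $\{a,b\}$, and $\pi_{ab}=\rho$. The Kullback–Leibler divergence of this law from $\mathcal N(0,I)$ is $-\frac12\log(1-\rho^2)\le\rho^2$.

If the pair is drawn uniformly, its mutual information with the data is therefore at most $n\rho^2$. By Fano's inequality, the error probability is at least $1-(n\rho^2+\log2)/\log\binom p2$, which implies the claim. $\square$

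PROOF OF THEOREM 3. For (a), run the procedure with $q=r=2m$ and with the candidates
$$(B_a\setminus D)\cup A,\qquad A\subseteq\Gamma\setminus\{a\},\quad D\subseteq B_a,\quad|A|\le2m,\quad|D|\le16m .$$
With $\mu=m$ we have $4q/\eta\le16m$, so Lemma A.3 applies with $F_0=\varnothing$. There are at most $p^{18m}$ candidates per node in each of $O(\log p)$ rounds.

For (b), take a graph in $\mathcal C$ of average degree at least $2t$, and repeatedly delete nodes of degree less than $t$. The number of edges stays at least $t$ times the number of nodes, and at least one edge always remains. We obtain a nonempty graph $\mathcal G_0\in\mathcal C$ of minimal degree at least $t$, on $h$ nodes, say.

For $p\ge h$, place $\mathcal G_0$ on $h$ uniformly chosen nodes of $\Gamma$ and leave the other nodes isolated. For this graph and for the graph without edges, use the consistent criterion
$$f_a(S)=\begin{cases}-1,&S=\mathrm{ne}_a\ne\varnothing,\\ 0,&S=\varnothing,\\ 1,&\text{otherwise.}\end{cases}$$
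A fixed request $(a,S)$ can receive different answers for the two graphs only if $|S|\ge t$ and $S\cup\{a\}$ lies within the chosen nodes. This has probability at most $(h/p)^{t+1}$.

Consider an algorithm that solves $\mathcal C$ with at most $Q$ requests, and run it on both graphs with the same random choices. The two runs differ with probability at most $Q(h/p)^{t+1}$. The output has no edges with probability at least $2/3$ for the edgeless graph, and with probability at most $1/3$ for the other. Hence $Q\ge(p/h)^{t+1}/3$.

If the maximal average degree is unbounded on $\mathcal C$, then (b) applies for every $t$, since $\mathcal C$ is closed under subgraphs. This gives the last statement. $\square$

PROOF OF PROPOSITION 4. Given $V$, the covariance matrix is $I-\beta zz^T$, with $z=k^{-1/2}\mathbf 1_V$ and $\beta=k/(k+1)$. Let $\mathcal L_z$ be the likelihood ratio of $n$ such observations with respect to $\mathbb Q$. A Gaussian integral gives
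$$E_{\mathbb Q}\,\mathcal L_z\mathcal L_{z'}=(1-\beta^2\langle z,z'\rangle^2)^{-n/2}.$$
The Hermite components of $\mathcal L_z$ of odd degree vanish, and the component of degree $2i$ is proportional to $\beta^i$.

Let $D=ck\log p$, and let $\varphi$ be the Taylor polynomial of degree $\lfloor D/2\rfloor$ of $(1-x)^{-n/2}$ at zero. Comparing powers of $\beta$, as in [2], shows that the square of the supremum in the proposition equals
$$E\,\varphi(\beta^2\ell^2/k^2)-1,$$
where $\ell=|V\cap V'|$ for independent copies $V,V'$. The coefficients of $\varphi$ are nonnegative, $\varphi(0)=1$, and $P(\ell=i)\le(k^2/p)^i$.

Put $\ell_0=k/(2C_1)$. We use the inequality $(1-x)^{-n/2}\le e^{nx}$ for $0\le x\le1/2$. If $1\le\ell\le\ell_0$, then
$$\varphi(\beta^2\ell^2/k^2)\le\exp(n\ell^2/k^2)\le p^{\ell/2}.$$
If $\ell>\ell_0$, take $y=1/(8C_1^2)$. Then
$$\varphi(\beta^2\ell^2/k^2)\le\varphi(1)\le y^{-D/2}(1-y)^{-n/2}\le p^{k/(8C_1)}\,p^{k/(8C_1)}\le p^{\ell/2}.$$
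The square of the supremum is thus at most $\sum_{i\ge1}(k^2p^{-1/2})^i$, which tends to zero. $\square$
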